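\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\A}{{\bf A}}
\newcommand{\half}{{\tfrac12}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The classification of regular local models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\sc Contents}
\medskip
\noindent \ \ \ \ \ Introduction\\
\S 1. Local models and admissible sets\\
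\S 2. Fixed points of the split torus\\
\S 3. Divisor class groups\\
\S 4. Tangent spaces; the singular cases\\
\S 5. The regular cases\\
\S 6. Restriction of scalars

\section*{Introduction}

Arithmetic intersection theory on a Shimura variety is usually done on a regular integral model. When the level at $p$ is parahoric, there is a distinguished model, and one would like to know when it is already regular. Its singularities are described by a projective scheme, the {\it local model} ([RZ], [KP]). In this paper we determine all regular local models for $p\geq 5$, and for $p=3$ apart from wildly ramified triality groups.

Local models were first studied through explicit moduli problems. G\"ortz [G\"o1], [G\"o2] treated the unramified groups of types $A$ and $C$. Pappas and Rapoport treated restrictions of scalars [PR1], [PR2] and ramified unitary groups [PR3]. In [PR3] they found a smooth local model for a group that has no hyperspecial subgroup. After Zhu's proof of the coherence conjecture [Zh], normal local models with reduced special fiber were constructed in general by Pappas and Zhu [PZ] and by Levin [Le].

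The closest earlier work is that of He, Pappas and Rapoport [HPR]. They listed the smooth local models, using [HR], and also the semi-stable local models of absolutely simple tame groups. Regularity is a weaker condition, and their approach, which starts from the smoothness of the components of the special fiber, does not apply to it. Regular {\it modifications} of many local models have recently been constructed by Yang, Zachos and Zhao [YZZ].

To state the results we need some notation. Let $p$ be odd. Regularity is insensitive to unramified base change, so we let $F$ be the completion of the maximal unramified extension of a $p$-adic field. Let $G$ be an adjoint group over $F$, let $\{\mu\}$ be a conjugacy class of minuscule cocharacters with reflex field $E$, and let $\GG$ be a parahoric group scheme for $G$. Each simple factor of $G$ has the form $\Res_{F'/F}G'$ with $G'$ absolutely simple. We assume that $G'$ splits over a tame extension of $F'$. This is automatic for $p\geq5$, and $F'/F$ may be wildly ramified. The local model $M$ is a scheme over $\O_E$ whose generic fiber is the flag variety $X$ of type $\mu$. We count smooth schemes as semi-stable.

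The problem reduces at once to the case where $G=\Res_{F'/F}G'$ is simple and $\mu\neq0$ (Lemma \ref{prod}). Then $\mu$ has a component $\mu_\varphi$ for each $F$-embedding $\varphi:F'\to\bar F$, and we set
$$\Phi=\{\varphi\mid\mu_\varphi\neq0\}.$$
The group $\GG$ is given by a non-empty set $J$ of vertices of the local Dynkin diagram, numbered as in \S\ref{notation}. We write $M=M_J$. Maximal parahorics correspond to $|J|=1$.

\begin{thm}\label{main}
Let $G$ be simple and $\mu\ne0$. Then $M_J$ is regular if and only if it is semi-stable or, up to isomorphism, occurs in the following table.
$$
\begin{array}{c|l|l|l|l}
 & G' & \mu_\varphi\ (\varphi\in\Phi) & J & \text{equation}\\ \hline
1 & SO_{2n+1},\ n\ge3 & \omega_1 & \{n\} & q_n=\varpi\\
2 & PGSp_{2n},\ n\ge2 & \omega_n & \{1\} & q_2=\varpi\\
3 & \text{ramified } PSO_{2n+2},\ n\ge2 & \omega_1 & \{0\} & q_n+z^2=\varpi\\
4 & \text{ramified } PSO_{2n+2},\ n\ge2 & \omega_1 & \{0,n\} & t(q_n+t)=\varpi\\
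5 & \text{ramified } PU_6 & \omega_3 & \{0\} & q_2+z^2=\varpi\\ \hline
6 & PGL_n,\ [F':E]=2 & \omega_1 & \{0\} & q_1+z^2=\varpi\\
7 & PGL_n,\ [F':E]=2 & \omega_1 & \{0,1\} & t(q_1+tz^2)=\varpi\\
8 & PGL_2,\ [F':E]=3 & \omega_1 & \{0\} & q_1=P(z)
\end{array}
$$
In rows 1--5 we have $|\Phi|=1$. In rows 6--8 we have $E\subset F'$ and $\Phi=\Hom_E(F',\bar F)$.
\end{thm}

Here $\varpi$ is a uniformizer of $E$, $q_n=x_1y_1+\dots+x_ny_n$, and $P$ is an Eisenstein polynomial for $F'/E$. Near its closed orbit, $M_J$ is smoothly equivalent to an open part of the hypersurface in the last column. The semi-stable cases all have $|\Phi|=1$, and are recalled in Theorem \ref{HPR}.

Several entries are known or can be read off from known equations. See [MP] and [HPR] for rows 1 and 3, [Yu] for row 2 with $n=2$, and [DP], [PR1] for rows 6 and 8. Row 5 comes from a chart in [PR3]. The main point of the theorem is that there is nothing else. For the models of [PR3], in the notation of that paper, it gives the following.

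\begin{cor}\label{unitary}
Let $M^{\rm loc}_I$ be a ramified unitary local model of signature $(r,s)$, with $0<s\leq r$ and $r+s\ge3$. Put $m=[(r+s)/2]$. Then $M^{\rm loc}_I$ is regular exactly in the following cases:

a) $s=1$ and $I=\{m\}$, where it is smooth;

b) $(r,s)=(2,2)$ and $I=\{2\}$ or $\{1,2\}$;

c) $(r,s)=(3,3)$ and $I=\{3\}$.
\end{cor}

The proof rests on two obstructions which are uniform in $G$. The first comes from the fixed points of a maximal split torus. It removes almost all ramified groups and restrictions of scalars, at all levels at once. The second comes from the divisor class group, and removes almost all levels.

\begin{thm}\label{class}
Let $G$ be simple and $\mu\neq0$. Let $c(J)$ be the number of irreducible components of the special fiber of $M_J$, and let $\rho$ be the rank of $\Pic(X)$. Then $c(J)\geq|J|$, and
$$
{\rm rank}\,\Cl(M_J)=\rho+c(J)-1,\qquad {\rm rank}\,\Pic(M_J)=|J|.
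$$
Hence $M_J$ is $\Q$-factorial if and only if $\rho=1$ and $c(J)=|J|$.
\end{thm}

The inequality $c(J)\leq|J|$ is the ``component count property'' of [HPR], where it appears as a consequence of semi-stability. For absolutely simple groups, Theorem \ref{class} shows that it is equivalent to $\Q$-factoriality.

We do not treat $p=2$. Nor do we address the harder problem of resolving the local models that are not regular.

The paper is organized as follows. In \S1 we collect the facts on local models that we use. In \S2 and \S3 we establish the two obstructions. For absolutely simple groups they leave a short list of candidates, which is decided in \S4 and \S5. In \S6 we treat restrictions of scalars and complete the proof.

\section{Local models and admissible sets}

\subsection{Notation}\label{notation}
Let $k$ be the residue field of $F$ and $\Gamma=\Gal(\bar F/F)$. The group $G$ is quasi-split. Let $S$ be a maximal split torus whose apartment contains the facet of $\GG$, and let $T$ be its centralizer. Let $W$ and $W_0$ be the absolute and the relative Weyl group. We write $\bar\nu$ for the image of $\nu\in X_*(T)$ in $X_*(T)_\Gamma$. We take $\mu$ dominant and put $\lambda=\bar\mu$.

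The Iwahori--Weyl group is $\tilde W=X_*(T)_\Gamma\rtimes W_0$. It contains the affine Weyl group $W_a=Q^\vee\rtimes W_0$ of a reduced root system $\Sigma$, and $Q^\vee\subset X_*(T)_\Gamma\subset P^\vee$, cf.\ [PR3], \S2. For simple $G$, let $a_0,\dots,a_n$ be the vertices of the base alcove, and let $W_J\subset W_a$ be the group fixing the $a_j$ for $j\in J$. We use Bourbaki's numbering. In particular:
\begin{itemize}
\item[$B_n$:] the walls are $y_i\in\Z$ and $y_i\pm y_j\in\Z$. We have $a_0=0$, $a_1=e_1$, and $a_i=(\half^{(i)},0^{(n-i)})$ for $i\geq2$.
\item[$C_n$:] the walls are $2y_i\in\Z$ and $y_i\pm y_j\in\Z$. We have $a_i=(\half^{(i)},0^{(n-i)})$ for all $i$.
\end{itemize}
Here $b^{(i)}$ stands for $i$ copies of $b$.

For ramified $PU_{2n}$ with $n\geq3$, the system $\Sigma$ has type $B_n$ and the relative root system has type $C_n$. The signature $(2n-s,s)$ gives $\lambda=(1^{(s)},0^{(n-s)})$. For ramified $PSO_{2n+2}$ with $n\geq2$, the system $\Sigma$ has type $C_n$ and the relative root system has type $B_n$. The coweight $\omega_1$ gives $\lambda=e_1$, and a half-spin coweight gives $\lambda=(\half^{(n)})$. We regard $PU_4$ as $PSO_6$, and $SO_5$ as $PGSp_4$.

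\subsection{Properties of local models}\label{facts}
We use the local models of [PZ] and [Le], normalized as in [HPR], \S2, so that they depend only on the adjoint datum. Put $d=\dim X$ and $Y=M\otimes k$. We need the following facts from these papers and from [Zh], [HR].

\begin{itemize}
\item[a)] $M$ is normal, flat and projective over $\O_E$, and $\GG$ acts on it. For $J'\subset J$, the identity of $X$ extends to a morphism $M_J\to M_{J'}$.
\item[b)] $Y$ is reduced. It lies in the partial affine flag variety of type $J$ of a group over $k((t))$ with the same affine root system. It is the union of the Schubert varieties of the {\it admissible} elements, those $w$ with $w\leq t_{\lambda'}$ for some $\lambda'\in W_0\lambda$. On special fibers, $M_J\to M_{J'}$ is the natural projection.
\item[c)] The irreducible components of $Y$ are the closures of the $\GG$-orbits of the points $t_{\lambda'}$, $\lambda'\in W_0\lambda$. Thus $c(J)$ is the number of orbits on $W_0\lambda$ of $W_J$, acting through its linear part.
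\item[d)] The $T$-fixed geometric points $x_\nu$ of $X$ are indexed, Galois equivariantly, by $\nu\in W\mu$. The point $x_\nu$ specializes to $t_{\bar\nu}$.
\item[e)] If $G=\prod G_i$, then $M=\prod(M_i\otimes_{\O_{E_i}}\O_E)$.
\end{itemize}

By b) there is a unique closed $\GG$-orbit, that of the element $\tau$ of length zero in $W_at_\lambda$. Smoothness and regularity of $M$ can be tested there.

If $G$ is simple and $|\Phi|=1$, then $E$ contains $F'$ and $M$ is the local model of $G'$ over $F'$. Indeed, the affine Grassmannian defining the latter is a closed subfunctor of the one defining $M$, and contains $X$. In this case we may assume that $G$ is absolutely simple.

\begin{thm}[{[HPR]}]\label{HPR}
Let $G$ be absolutely simple and $\mu\neq0$.

a) $M_J$ is smooth exactly in the following cases: $G$ is split and $\GG$ is hyperspecial; $G$ is ramified $PU_N$ of signature $(N-1,1)$ and $\GG$ is attached to a $\pi$-modular ($N$ even) or almost $\pi$-modular ($N$ odd) lattice; $G$ is ramified $PSO_{2n+2}$, $\mu$ is half-spin and $\GG$ is special.

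b) $M_J$ is semi-stable but not smooth exactly when $G$ is split and $(G,\mu,J)$ is isomorphic to one of
\begin{gather*}
(PGL_n,\omega_1,|J|\geq2),\quad (PGL_n,\omega_r,\{0,1\}),\quad (SO_{2n+1},\omega_1,\{0,n\}),\\
(PGSp_{2n},\omega_n,\{0,1\}),\quad (PSO_{2n},\omega_1,\{0,n\}),\quad (PSO_{2n},\omega_n,\{0,1\}).
\end{gather*}
\end{thm}

For $PU_{2n}$, the $\pi$-modular lattices give the special vertices $a_0$ and $a_1$.

\subsection{Reduction to simple groups}
Since $\dim M=d+1$, regularity of $M$ implies
\begin{equation}\label{edim}
\dim T_yY\leq d+1\quad\text{for all }y\in Y(k).
\end{equation}

\begin{lemma}\label{prod}
Let $G=\prod G_i$. Then $M$ is regular if and only if either all $M_i$ are smooth, or all but one are smooth and the remaining one is regular with $E_i=E$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Suppose that $M$ is regular. By \eqref{edim}, at most one special fiber $Y_i$ is singular. By flat descent, $M_i\otimes\O_E$ is regular. If $E\neq E_i$, then $E/E_i$ is ramified, so $M_i\otimes\O_E/(\varpi^2)\simeq Y_i\otimes k[\epsilon]/(\epsilon^2)$. At a singular point of $Y_i$, the embedding dimension of $M_i\otimes\O_E$ would then be at least $\dim Y_i+2$.
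\end{proof}

From now on $G$ is simple and $\mu\ne0$.

\section{Fixed points of the split torus}

\subsection{The first obstruction}

\begin{prop}\label{fixed}
Assume that $M$ is regular.

a) If $\nu,\nu'\in W\mu$ satisfy $\bar\nu=\bar\nu'$, then they are conjugate under $\Gal(\bar F/E)$.

b) If some $\nu\in W\mu$ is defined over $E$ and $\bar\nu=0$, then $M$ is smooth.
\end{prop}

\begin{proof}
The torus $S$ extends to a split torus $\mathcal S\subset\GG$. The fixed point scheme $M^{\mathcal S}$ is regular, cf.\ [Th]. Indeed, the completed local ring of $M$ at a closed fixed point has a regular system of parameters consisting of eigenvectors, and $M^{\mathcal S}$ is cut out by those of non-zero weight.

No root of $T$ is trivial on $S$, so the generic fiber of $M^{\mathcal S}$ is the finite scheme $X^T$. The closures of its points are therefore irreducible components of $M^{\mathcal S}$. By regularity they are pairwise disjoint. Together with \S\ref{facts} d), this proves a).

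In the situation of b), the point $x_\nu$ extends to a section of $M$ through $t_0=\tau$. A section of a regular flat $\O_E$-scheme lies in the smooth locus. So $M$ is smooth along its closed orbit, hence everywhere.
\end{proof}

\subsection{Ramified groups}

\begin{cor}\label{ramified}
Let $G$ be absolutely simple and not split. If $M$ is regular but not smooth, then either $G=PU_{2n}$ with signature $(2n-1,1)$ or $(n,n)$, or $G=PSO_{2n+2}$.
\end{cor}

\begin{proof}
In all other cases $E$ is the splitting field of $G$, so $\nu\mapsto\bar\nu$ must be injective on $W\mu$. For ${}^2E_6$ three of the $27$ weights map to $0$, and for ${}^3D_4$ two of the $8$ weights map to $0$.

Let $G=PU_N$ with signature $(N-s,s)$ and $s<N/2$. Then $W\mu$ is the set of $s$-element subsets of $\{1,\dots,N\}$, and a pair $\{i,N+1-i\}$ contributes $0$ to $\bar\nu$. If $s\geq2$, choose $s-2$ indices in $\{3,\dots,N-2\}$. Adding $\{1,N\}$ or $\{2,N-1\}$ gives two subsets with the same image. If $s=1$ and $N$ is odd, the middle index maps to $0$, and Proposition \ref{fixed} b) applies.
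\end{proof}

\subsection{Several embeddings}

\begin{cor}\label{several}
Let $|\Phi|\geq2$. If $M$ is regular, then $G'=PGL_n$, and the $\mu_\varphi$ for $\varphi\in\Phi$ are all equal to $\omega_1$ or all equal to $\omega_{n-1}$.
\end{cor}

\begin{proof}
We have $T=\Res_{F'/F}T'$ and $X_*(T)_\Gamma=X_*(T')_{\Gamma'}$, where $\Gamma'$ is the Galois group of $F'$. For $\nu=(\nu_\varphi)$ we have $\bar\nu=\sum\bar\nu_\varphi$. Galois conjugation only permutes the $\bar\nu_\varphi$. By Proposition \ref{fixed} a), the sum $\bar\nu$ therefore determines the multiset $\{\bar\nu_\varphi\}$.

Fix two elements of $\Phi$, and let $P_1,P_2\subset X_*(T')_{\Gamma'}$ be the images of the corresponding Weyl orbits. Let $\alpha$ be a long absolute root of $G'$, and let $\gamma\neq0$ be the image of $\alpha^\vee$. A non-zero minuscule orbit contains some $\nu$ with $\langle\nu,\alpha\rangle=1$, and then also contains $\nu-\alpha^\vee$. So there are $b_i\in P_i$ with $b_i-\gamma\in P_i$. For any such choice,
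$$b_1+(b_2-\gamma)=(b_1-\gamma)+b_2 ,$$
which forces $b_1=b_2$. Hence $b_1$ is unique, and it lies in $P_1\cap P_2$.

Suppose that $G'$ is not split. Then $-1\in W_0$, and uniqueness gives $b_1=\gamma-b_1$. All absolute roots are long, and the elements $\gamma$ generate $Q^\vee$. So $Q^\vee\subset2X_*(T')_{\Gamma'}\subset2P^\vee$. This is false in rank at least two, where the Cartan matrix has an odd entry. It is also false for $PU_3$, where $Q^\vee=X_*(T')_{\Gamma'}$.

So $G'$ is split, and exactly one $\nu\in P_1$ has $\langle\nu,\alpha\rangle=1$. The number of such $\nu$ is $\binom{n-2}{r-1}$ for $(A_{n-1},\omega_r)$. It is $2$ for $B_n$, $2^{n-1}$ for $C_n$, $2$ or $2^{n-3}$ for $D_n$, $6$ for $E_6$ and $12$ for $E_7$. Hence $G'=PGL_n$ and $r\in\{1,n-1\}$. Since $P_1$ meets $P_2$, the two coweights agree.
\end{proof}

\section{Divisor class groups}

\subsection{Proof of Theorem \ref{class}}

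\begin{lemma}\label{mono}
If $\emptyset\neq J'\subset J$, then $0\leq c(J')-|J'|\leq c(J)-|J|$.
\end{lemma}

\begin{proof}
The linear part of $W_J$ has a fixed space of dimension $|J|-1$. Since $W_0\lambda$ spans $Q^\vee\otimes\Q$, this space is spanned by the barycenters of the $W_J$-orbits in $W_0\lambda$. So if $J'\subsetneq J$, the groups $W_J\subset W_{J'}$ cannot have the same orbits, and $c(J')<c(J)$. Now remove the elements of $J$ one at a time.
\end{proof}

The special fiber is reduced, and the units on $X$ are constant. So there is an exact sequence
$$0\to\Z\to\Z^{c(J)}\to\Cl(M_J)\to\Pic(X)\to0,$$
which gives the rank of $\Cl(M_J)$.

The Schubert cells pave $Y$. Hence the Chow group of $1$-cycles of $Y$ is generated by the Schubert curves $C_j$, $j\in J$, where $C_j$ belongs to $\tau s_j$. Each $C_j$ does lie in $Y$. Indeed, the special fiber of $M_{\{j\}}$ has positive dimension, so $s_j$ occurs in a reduced word of an admissible element. Consider the degree map
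$$\Pic(M_J)\longrightarrow\Z^J,\qquad \mathcal L\longmapsto(\mathcal L\cdot C_j)_{j\in J}.$$
The pullback of an ample bundle on $M_{\{j\}}$ has positive degree on $C_j$ and degree zero on the other $C_i$. So the image has rank $|J|$.

A bundle $\mathcal L$ in the kernel is numerically trivial on $Y$, hence on $X$. It is then trivial on $X$, so $\mathcal L=\O(D)$ with $D$ vertical. Choose $b\in\Q$ so that $D-bY$ is effective and omits a component of $Y$. Suppose that $D-bY\neq0$. Since $Y$ is connected, some curve in $Y$ meets the support without lying in it, and this curve has positive degree. This is impossible. So $D=bY$, and $\mathcal L$ is trivial.

Finally, $M_J$ is $\Q$-factorial if and only if the two ranks agree. Since $\rho\geq1$ and $c(J)\geq|J|$, the theorem follows. \qed

\subsection{The second obstruction}
We list the sets with $c(J)=|J|$ for the pairs $(\Sigma,\lambda)$ that are still relevant. A longer list is in [HPR], \S7. Lemma \ref{mono} makes the computation short, so we include it.

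\begin{prop}\label{list}
For the following $(\Sigma,\lambda)$, we have $c(J)=|J|$ if and only if $J$ is a single special vertex or occurs in the last column.
$$
\begin{array}{l|l|l}
A_{n-1} & \omega_1,\ \omega_{n-1} & \text{all } J\\
A_{n-1} & \omega_r,\ 2\leq r\leq n-2 & \{i,i+1\},\ i\in\Z/n\\
B_n,\ n\ge3 & e_1 & \{n\},\ \{0,n\},\ \{1,n\}\\
B_n,\ n\ge3 & (1^{(n)}) & \{0,1\}\\
C_n,\ n\ge2 & e_1 & \{0,n\}\\
C_n,\ n\ge2 & (\half^{(n)}) & \{i\},\ \{i,i+1\}\\
D_n,\ n\ge4 & \omega_1 & \{i,j\},\ i\in\{0,1\},\ j\in\{n-1,n\}\\
D_n,\ n\ge5 & \omega_{n-1},\ \omega_n & \{0,1\},\ \{n-1,n\}\\
E_6,\ E_7 & \text{minuscule} & \text{none}
\end{array}
$$
\end{prop}

\begin{proof}
By Lemma \ref{mono}, the condition passes to non-empty subsets of $J$. So we examine single vertices, then pairs of those that survive, and so on.

Let $\Sigma$ be simply laced. The class of $(\nu,a_j)$ modulo $\Z$ is constant on each $W_{\{j\}}$-orbit, and every root is a difference of two elements of $W_0\lambda$. So $c(\{j\})=1$ only if $a_j$ is special. Now let $J$ be a pair of special vertices.
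\begin{itemize}
\item In type $A_{n-1}$ we have $W_J=S_a\times S_{n-a}$ and $c(J)=1+\min(r,n-r,a,n-a)$.
\item In type $D_n$, the group $W_J$ has type $D_{n-1}$ if $J=\{0,1\}$ or $\{n-1,n\}$, and type $A_{n-1}$ otherwise. These have $3$, resp.\ $2$, orbits on the vector weights. They have $2$, resp.\ at least $3$, orbits on the half-spin weights when $n\geq5$.
\item In types $E_6$ and $E_7$ the orbit decompositions are $27=1+10+16$ and $56=1+27+27+1$.
\end{itemize}

In type $B_n$, the group $W_{\{i\}}$ has type $D_i\times B_{n-i}$ for $i\geq2$. It is transitive on $\{\pm e_j\}$ only for $i=n$, and never on $\{\pm1\}^n$. The group $W_{\{0,1\}}$ has type $B_{n-1}$, with $3$, resp.\ $2$, orbits on these sets. The groups $W_{\{0,n\}}$ and $W_{\{1,n\}}$ have type $A_{n-1}$, with $2$ orbits on $\{\pm e_j\}$.

In type $C_n$, the group $W_{\{i\}}$ has type $C_i\times C_{n-i}$. It is transitive on $\{\pm e_j\}$ only for $i=0,n$, and $W_{\{0,n\}}=S_n$ has $2$ orbits there. On $\{\pm\half\}^n$ every $W_{\{i\}}$ is transitive, and $W_{\{i,j\}}$ has $|i-j|+1$ orbits.

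Outside the first row, no triple has all its pairs in the list. In the first row $c(J)=|J|$ is clear.
\end{proof}

\subsection{The remaining candidates}\label{cand}
Let $G$ be absolutely simple, and let $M_J$ be regular but not semi-stable. Since $M_J$ is factorial, we have $c(J)=|J|$. We combine Corollary \ref{ramified}, Proposition \ref{list} and Theorem \ref{HPR}, using triality for split $D_4$. Up to isomorphism, only the following cases are left.
$$
\begin{array}{c|l|l}
\text{(A)} & SO_{2n+1},\ n\ge3 & \{n\}\\
\text{(B)} & PGSp_{2n} & \{i\},\ 0<i<n;\quad \{i,i+1\},\ 0<i<n-1\\
\text{(C)} & \text{ram.\ } PSO_{2n+2},\ \text{half-spin} & \{i\},\ 0<i<n;\quad \{i,i+1\},\ 0\leq i<n-1\\
\text{(D)} & \text{ram.\ } PSO_{2n+2},\ \omega_1 & \{0\},\ \{0,n\}\\
\text{(E)} & \text{ram.\ } PU_{2n},\ (2n-1,1),\ n\ge3 & \{n\},\ \{0,n\}\\
\text{(F)} & \text{ram.\ } PU_{2n},\ (n,n),\ n\ge3 & \{0\},\ \{0,1\}
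\end{array}
$$

\subsection{Recognizing a local model}
In these cases the class group is so small that $M_J$ is determined in codimension one.

\begin{lemma}\label{recog}
a) Let $c(J)=|J|=1$. Let $M'$ be a normal flat projective model of $X$, equivariant for $\GG$ or for the corresponding parahoric of a central cover of $G$. If the orbit of the reduction of $x_\mu$ is dense in $M'\otimes k$, then $M'\simeq M_J$.

b) Let $c(J)=|J|=2$ and $j\in J$, and assume that $M_{\{j\}}$ is regular. Let $D$ be the component of $Y$ contracted by $f:M_J\to M_{\{j\}}$. If $\ord_D$ is the order of vanishing along a smooth closed subvariety $Z$ of $M_{\{j\}}\otimes k$, then $M_J$ is the blow-up of $M_{\{j\}}$ along $Z$.
\end{lemma}

\begin{proof}
a) The orbit map of $x_\mu$ embeds the function field $E(X)$ into that of the group. For both $M_J$ and $M'$, the local ring at the generic point of the special fiber is a valuation ring of $E(X)$. It is dominated by the local ring of the parahoric group scheme at the generic point of its special fiber. So the two rings coincide, and $M_J$ and $M'$ are isomorphic in codimension one. Their common class group has rank one. Hence they share an ample divisor, and both are the Proj of its section ring.

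b) An ample divisor on $M_J$ is equivalent to $f^*H-bD$ for some $H$ and $b$. We have $b\neq0$, since $f$ is not finite. We cannot have $b<0$, since $f_*\O(iD)=\O$ for $i\geq0$. So $M_J$ is the Proj of $\bigoplus_{i\geq0}f_*\O(-iD)$. These sheaves are the powers of the ideal of $Z$.
\end{proof}

\section{Tangent spaces; the singular cases}

In this section $G$ is one of the groups in \S\ref{cand}.

\subsection{Invariant curves}
We bound tangent spaces by counting invariant curves, as in the work of Carrell and Peterson [Ca]. For $y=wW_J\in Y$, let $N(y)$ be the number of reflections $s\in W_a$ with $sy\neq y$ and $sy\in Y$.

\begin{lemma}\label{curves}
We have $\dim T_yY\geq N(y)$.
\end{lemma}

\begin{proof}
For such an $s$, let $\beta$ be the affine root that vanishes on the wall of $s$ and is negative on the facet of $y$. The points $y$ and $sy$ lie on a projective line, which is the closure both of $U_\beta y$ and of $U_{-\beta}sy$. One of the root groups $U_{\pm\beta}$ lies in the Iwahori subgroup, so the line lies in $Y$. Its tangent at $y$ is the root space of $\beta$. Distinct root spaces are linearly independent.
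\end{proof}

Within the component $W_at_\lambda$, the coset $wW_J$ is determined by the vertices $wa_j$, $j\in J$. In cases (B), (C) and (F) we have
\begin{equation}\label{perm}
wW_J\in Y\iff wa_j-a_j\in{\rm Conv}(W_0\lambda)\ \text{ for all }j\in J.
\end{equation}
For (B) and (C), which have the same admissible set, this is a theorem of Kottwitz and Rapoport [KR]. For one special vertex it is the usual description of the Bruhat order, cf.\ [PR3], \S2.4. Case (F) with $J=\{0,1\}$ then follows because admissibility can be checked vertex by vertex, by Haines and He [HH]. In all three cases the convex hull is a cube.

\subsection{Cases (B) and (C)}\label{typeC}
Here $d=n(n+1)/2$. We double the coordinates. Then $a_i=(1^{(i)},0^{(n-i)})$, the cube is $[-1,1]^n$, and the walls are $y_b\in\Z$ and $y_b\pm y_c\in2\Z$. The vertices $wa_i$ with $w\in W_at_\lambda$ are the integer points with $n-i$ odd coordinates.

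\subsubsection{}\label{single}
Let $J=\{i\}$, and let $z$ be even with $z/2\leq\min(i,n-i)$. Take $y=a_i+u$, where $u$ has $z/2$ zeros among its first $i$ coordinates, $z/2$ zeros among the others, and entries $1$ elsewhere. Then $y$ has $n-i$ odd coordinates. At the zeros of $u$, half of the coordinates of $y$ are odd.

A reflection either changes one coordinate by an even integer, or changes $(y_b,y_c)$ by $(l,\pm l)$ with $l\equiv y_b+y_c$ modulo $2$. Each non-zero change of this kind comes from exactly one reflection. We count those that keep $u$ in the cube.
\begin{itemize}
\item A coordinate with $u_b=1$ gives one, and a coordinate with $u_b=0$ gives none.
\item A pair with $(u_b,u_c)=(1,1)$ gives one.
\item A pair with $(u_b,u_c)=(1,0)$, resp.\ $(0,0)$, gives two, resp.\ four, if $y_b+y_c$ is odd, and none otherwise.
\end{itemize}
Therefore
\begin{equation}\label{countC}
N(y)=(n-z)+\binom{n-z}{2}+(n-z)z+z^2=d+\binom z2 .
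\end{equation}
If $2\leq i\leq n-2$, we can take $z=4$. Then \eqref{edim} fails, so $M_{\{i\}}$ is not regular.

\subsubsection{}
Let $J=\{i,i+1\}$ with $0<i<n-1$, and put $b=i+1$. Take the edge $(y,y')$ with $y_b=1$ and $y'_b=0$. In the other $n-1$ coordinates let $y$ and $y'$ both equal the point of \S\ref{single} for rank $n-1$, vertex $i$ and $z=2$.

By \eqref{countC}, the reflections not involving $b$ contribute $\binom n2+1$. The walls $y_b=0$ and $y_b=1$ contribute $2$. A reflection involving $b$ and $c$ replaces both $y_b$ and $y'_b$ by one integer $l\equiv y_c$ modulo $2$. It replaces the $c$-th coordinates by
$$y_c+\sigma(1-l)\quad\text{and}\quad y_c-\sigma l,\qquad\sigma=\pm1 .$$
Condition \eqref{perm} forces $l\in\{0,1\}$, which determines $l$. Both signs are then allowed if $u_c=0$, and one sign if $u_c=1$. These reflections contribute $n+1$. The total is $d+4$, so $M_J$ is not regular.

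\subsection{Case (F)}
Here $d=n^2$ and the cube is $[-1,1]^n$. The vertices $wa_0$ are the integer points whose coordinate sum is congruent to $n$ modulo $2$. A reflection changes such a point by an integer multiple of $2e_b$ or of $e_b\pm e_c$.

\subsubsection{}
Let $J=\{0\}$ and $y=(0^{(z)},1^{(n-z)})$ with $z$ even. A coordinate $1$ gives one reflection. A pair of coordinates $(1,1)$, $(1,0)$ or $(0,0)$ gives $2$, $2$ or $4$ reflections. So
\begin{equation}\label{countB}
N(y)=(n-z)+2\binom n2+2\binom z2=d+z(z-2).
\end{equation}
For $n\geq4$ we take $z=4$, and see that $M_{\{0\}}$ is not regular.

\subsubsection{}
Let $J=\{0,1\}$, and take the edge $y=(1,0,0,1^{(n-3)})$, $y'=y-e_1$. By \eqref{countB}, the reflections not involving the first coordinate contribute $(n-1)^2$. The walls $y_1=0$ and $y_1=1$ contribute $2$. A reflection involving $1$ and $c$ replaces both first coordinates by an integer $l$, and the $c$-th coordinates by $y_c+\sigma(1-l)$ and $y_c-\sigma l$. Again $l\in\{0,1\}$, but now there is no parity condition. We get $4$ reflections if $y_c=0$ and $2$ if $y_c=1$. The total is
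$$(n-1)^2+2+8+2(n-3)=d+5 .$$
So $M_{\{0,1\}}$ is not regular for any $n\geq3$.

\subsection{An additional tangent vector}
Two families have points with exactly $d+1$ invariant curves. For them we use the lengths of the relative roots.

\begin{prop}
In case (C) with $J=\{i\}$, and in case (E) with $J=\{n\}$, the local model is not regular.
\end{prop}

\begin{proof}
Suppose that a wall contains both the vertex defining $\GG$ and the vertex $y$, and let $\alpha$ be its relative root. The corresponding $SL_2$ acts on $Y$ and fixes $y$. Let $v\in T_yY$ be a non-zero vector of $S$-weight $\beta$, with $\langle\beta,\alpha^\vee\rangle=2$. For the standard generators of $\mathfrak{sl}_2$ we have $[X_\alpha,X_{-\alpha}]v=2v\neq0$. So $\beta+\alpha$ or $\beta-\alpha$ is a weight of $T_yY$.

In case (C), take $y$ as in \S\ref{single} with $z=2$, and let $b,c$ be the zeros of $u$. There are $d+1$ invariant curves. Those whose weights involve only $b$ and $c$ have weights $\pm e_b\pm e_c$. Take $\alpha=e_b$, a short relative root, and $\beta=e_b+e_c$. Neither $\beta+\alpha$ nor $\beta-\alpha$ is the weight of one of the curves. Hence $\dim T_yY\geq d+2$.

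In case (E), take $y=\tau a_n=a_n$. The reflections in the walls $y_b=0$ and $y_b=1$ carry it to the extreme points $a_n\mp e_b$. This gives $2n=d+1$ curves, with weights $\pm2e_b$. Now take $\alpha=e_1-e_2$ and $\beta=2e_1$, and conclude in the same way.
\end{proof}

\subsection{Models lying over a smooth model}

\begin{prop}
In case (C) with $J=\{0,1\}$, and in case (E) with $J=\{0,n\}$, the local model is not regular.
\end{prop}

\begin{proof}
By Theorem \ref{HPR} a), $M_{\{0\}}$ is smooth. Since $\lambda$ is minuscule for $\Sigma$, its special fiber is a flag variety on which $\GG$ has $c(J)=2$ orbits. Let $D$ be the component contracted by $f:M_J\to M_{\{0\}}$. Its image is the closed orbit $Z$, which is smooth. The exceptional locus of $f$ has pure codimension one and the fibers are connected, so $f^{-1}(Z)=D$ as sets.

The blow-up $M'$ of $M_{\{0\}}$ along $Z$ is semi-stable. Let $g\neq0$ be a function on $M_{\{0\}}$ that is regular at the generic point of $Z$. Clearly $\ord_Dg\geq\ord_Zg$. A general point of the exceptional divisor of $M'$ lifts to a section $\sigma$, and $\sigma^*g$ has valuation $\ord_Zg$. Viewed as a section of $M_J$, $\sigma$ passes through $D$.

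If $M_J$ were regular, $D$ would be Cartier, and $\sigma^*g$ would have valuation at least $\ord_Dg$. Then $\ord_D=\ord_Z$, and $M_J=M'$ by Lemma \ref{recog} b). This contradicts Theorem \ref{HPR} b), since $G$ is not split.
\end{proof}

\section{The regular cases}

The candidates that survive \S4 are rows 1--5 of Theorem \ref{main}. We now show that they are regular.

\subsection{Rows 1 and 3}\label{quadrics}
Consider the projective quadrics over $\O_F$
$$
M':\ q_n-\varpi w^2=0,\qquad\text{resp.}\qquad M':\ q_n+z^2-\varpi w^2=0 .
$$
The connected stabilizer of the underlying lattice in the special orthogonal group is the parahoric of type $\{n\}$, resp.\ $\{0\}$. The special fiber is a cone over a smooth quadric. The chart $w=1$ shows that $M'$ is regular at the vertex of the cone, and it is smooth elsewhere. The reductive quotient of the parahoric is transitive on the base of the cone, and its unipotent radical translates along the rulings. So the complement of the vertex is one orbit. By Lemma \ref{recog} a), $M_J=M'$.

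\subsection{Row 4}
By \S\ref{quadrics}, $M_{\{0\}}$ is the quadric $\sum x_iy_i+z^2-\varpi w^2=0$. The model $M_{\{n\}}$ is the quadric of the same kind with coordinates $x_i,\ y_i/\varpi,\ z/\varpi,\ w$. Let $Z\simeq{\bf P}^n_k$ be the subscheme $\varpi=y_1=\dots=y_n=z=0$ of $M_{\{0\}}$. In the chart $x_1=1$ we can eliminate $y_1$. We then see that $\ord_Z$ is the valuation defined by the special fiber of $M_{\{n\}}$.

The model $M_{\{0,n\}}$ dominates both quadrics, so its two components are their strict transforms. By Lemma \ref{recog} b), it is the blow-up of the regular scheme $M_{\{0\}}$ along the regular center $Z$. Hence it is regular. In the chart $w=1$, $z=t$, $y_i=ty'_i$, its equation is $t(\sum x_iy_i'+t)=\varpi$.

\subsection{Row 2}
Let $\Lambda=R\perp\Lambda_0$ be a symplectic lattice, where $\Lambda_0$ is unimodular of rank $2n-2$ and $R$ has a basis $r_1,r_2$ with $\langle r_1,r_2\rangle=\varpi$. Let $M'$ be the scheme of isotropic direct summands $\F\subset\Lambda$ of rank $n$. For a $k$-point $\F$ we have $\F\cap R_k\neq0$. The differential of the isotropy condition,
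$$\Hom(\F,\Lambda_k/\F)\longrightarrow\wedge^2\F^*,$$
has cokernel $\wedge^2(\F\cap R_k)^*$. So $M'$ is smooth where $\dim\F\cap R_k=1$.

Near a point with $R_k\subset\F$, the projection $\F\to R$ is surjective. Its kernel $\F_0$ varies in the smooth Grassmannian of isotropic summands of rank $n-2$ of $\Lambda_0$. Given $\F_0$, the module $\F/\F_0$ is the graph of a map $\psi:R\to\F_0^\perp/\F_0$ with $\varpi+\det\psi=0$. So $M'$ is flat and regular, with the equation of row 2.

The points with $\dim\F\cap R_k=1$ are dense in the special fiber. Such a point consists of a line $l\subset R_k$, a Lagrangian $\bar\F\subset\Lambda_{0,k}$, and a linear map $\bar\F\to R_k/l$. These points form one orbit of the paramodular group. By Lemma \ref{recog} a), $M_{\{1\}}=M'$.

\subsection{Row 5}
Here $M_J$ is the flat closure $M^{\rm loc}_{\{3\}}$ of [PR3], cf.\ [PZ], \S8. By [PR3], \S\S5.3 and 5.5, a point of its closed orbit has a neighborhood isomorphic to the flat closure of $\A^5\times U$. The scheme $U$ consists of the $4\times4$ matrices $A$ that are self-adjoint for a perfect alternating form and satisfy
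$$A^2=\varpi,\qquad\det(u-A)=(u^2-\varpi)^2 .$$
Such an $A$ has trace zero. The self-adjoint matrices of trace zero form a module of rank $5$. On it we have $A^2=q(A)$ and $\det(u-A)=(u^2-q(A))^2$, where $q$ is a non-degenerate quadratic form (the Pfaffian, up to sign). So $U$ is the hypersurface $q=\varpi$ in $\A^5$, which is flat and regular.

\section{Restriction of scalars}

\subsection{A matrix model}
Let $h=|\Phi|\geq2$. By Corollary \ref{several} we may assume that $G'=PGL_n$ and that $\mu_\varphi=\omega_1$ for $\varphi\in\Phi$. Choose a uniformizer $\pi$ of $F'$, and put
$$P(u)=\prod_{\varphi\in\Phi}(u-\varphi(\pi))\in\O_E[u].$$
Let $m=|J|$. The set $J$ gives a periodic chain of $\O_{F'}$-lattices $\Lambda_j$, $j\in\Z$, with $\Lambda_{j+m}=\pi^{-1}\Lambda_j$. Put $n_j=\dim_k\Lambda_j/\Lambda_{j-1}$, so that $n_1+\dots+n_m=n$.

Let $M'$ classify the periodic chains of $\O_{F'}$-linear quotients of the $\Lambda_j$ which are locally free of rank $h$, and on which $\pi$ has characteristic polynomial $P$. Then $M_J$ is the flat closure of $X$ in $M'$ ([PR2], [Le]).

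As in [PR1], we choose bases of the quotients. This gives a $GL_h^m$-torsor over $M'$, with a morphism to
$$V=\{(A_1,\dots,A_m)\in({\rm Mat}_{h\times h})^m\mid\det(u-A_m\cdots A_1)=P(u)\}.$$
The morphism is smooth. Indeed, $P$ divides the minimal polynomial of $\pi$, so a point of $V$ is a periodic chain of $\O_{F'}$-modules, and $\Lambda_\bullet$ is a projective object among such chains.

A $k$-point of $V$ is a nilpotent representation of the cyclic quiver with $m$ vertices, of dimension $(h,\dots,h)$. It is a direct sum of uniserial representations. It comes from $M'$ if and only if, for each $j$, at most $n_j$ summands have their top at the vertex $j$.

\begin{lemma}\label{quiver}
The scheme $V$ is flat, so that $M_J=M'$. Let $\ell$ be the greatest length of a uniserial summand of $A\in V(k)$. Then $V$ is smooth at $A$ if and only if $\ell=mh$. If $\ell<mh$, then $V$ is regular at $A$ if and only if $\ell\geq m(h-1)$ and $P$ is Eisenstein.
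\end{lemma}

\begin{proof}
A general representation of dimension $(h,\dots,h)$ has an endomorphism algebra of dimension $h$. So every $GL_h^m$-orbit has codimension at least $h$. Since $V(k)$ consists of finitely many orbits and $V$ is given by $h$ equations, $V$ is a flat complete intersection.

Put $B=A_m\cdots A_1$ and $\det(u-B)=u^h+c_1u^{h-1}+\dots+c_h$. Let $N$ be the endomorphism of $k^{mh}$ with blocks $A_j$. At a nilpotent point the adjugate of $u-B$ is $\sum_{i=1}^h u^{h-i}B^{i-1}$, so
$$dc_i=-\tr(B^{i-1}dB)=-\tr(N^{mi-1}dN).$$
The non-zero powers of $N$ are linearly independent, and $N^{mi-1}\neq0$ if and only if $mi\leq\ell$. So the Jacobian has rank $[\ell/m]$. This gives the criterion for smoothness, and shows that regularity requires $\ell\geq m(h-1)$.

Suppose that $m(h-1)\leq\ell<mh$. In a Jordan basis $A$ has entries $0$ and $1$, and so lifts to a nilpotent point over $\O_E$. There $c_h$ and all its partial derivatives vanish. Modulo the square of the maximal ideal, the last equation of $V$ therefore reads $P(0)=0$. The other equations have independent linear parts modulo $\varpi$. So $V$ is regular at $A$ if and only if $P(0)$ is a uniformizer of $E$.
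\end{proof}

\subsection{Rows 6--8}
Since $n\geq2$, the scheme $M_J$ has a point that is a sum of uniserial representations of lengths $m$ and $m(h-1)$. So regularity forces $P$ to be Eisenstein. This means that $\varphi(\pi)$ is a uniformizer of $E\cdot\varphi(F')$, and that this field has degree $h$ over $E$. Equivalently, after identifying $F'$ with $\varphi(F')$, we have $E\subset F'$ and $\Phi=\Hom_E(F',\bar F)$. It remains to decide when $\ell\geq m(h-1)$ at every point of $M_J$.

a) Let $m=1$. The least value of $\ell$ is $\lceil h/n\rceil$. It is at least $h-1$ exactly when $h=2$, or $h=3$ and $n=2$. These are rows 6 and 8.

b) Let $m\geq2$. The sum of the $m$ uniserial representations of length $h$ comes from $M_J$. So we need $h\geq m(h-1)$, which gives $m=h=2$. In that case the condition fails only at $A_1=A_2=0$. This point comes from $M_J$ if and only if $n_1,n_2\geq2$. So $M_J$ is regular exactly when the two vertices of $J$ are adjacent. This is row 7.

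For the equations, take $P=u^2-\varpi$ when $h=2$. In row 6, $V$ is the scheme of matrices $\left(\begin{smallmatrix}z&x\\ y&-z\end{smallmatrix}\right)$ with $xy+z^2=\varpi$. In row 7, one of the two matrices has rank at least one. After a change of bases, the trace condition gives
$$A_1=\begin{pmatrix}1&0\\0&t\end{pmatrix},\qquad A_2=\begin{pmatrix}-tz&x\\y&z\end{pmatrix},$$
and the determinant condition is $t(xy+tz^2)=\varpi$. In row 8 we use the chart of [DP], which is $(u-z)(u^2+bu+b')+xy=P(u)$. Eliminating $b$ and $b'$ leaves $xy=P(z)$.

\subsection{End of the proofs}
For $|\Phi|=1$, Theorem \ref{main} follows from \S\ref{cand}, \S4 and \S5. For $|\Phi|\geq2$ it follows from Corollary \ref{several} and the present section.

The models of [PR3] are the local models of ramified unitary groups ([PZ], \S8). In even dimension $2m$, the index set $I=\{m\}$ gives a special vertex, and $I=\{m-1,m\}$ gives the pair of special vertices. So Corollary \ref{unitary} follows from Theorem \ref{HPR}, rows 3 and 4 with $n=2$, and row 5. \qed

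\begin{thebibliography}{HPR}

\bibitem[Ca]{Ca} J. Carrell, {\it The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. 56, Part 1 (1994).

\bibitem[DP]{DP} P. Deligne, G. Pappas, {\it Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compositio Math. 90 (1994).

\bibitem[G\"o1]{Go1} U. G\"ortz, {\it On the flatness of models of certain Shimura varieties of PEL-type}, Math. Ann. 321 (2001).

\bibitem[G\"o2]{Go2} U. G\"ortz, {\it On the flatness of local models for the symplectic group}, Adv. Math. 176 (2003).

\bibitem[HH]{HH} T. Haines, X. He, {\it Vertexwise criteria for admissibility of alcoves}, Amer. J. Math. 139 (2017).

\bibitem[HR]{HR} T. Haines, T. Richarz, {\it Smoothness of Schubert varieties in twisted affine Grassmannians}, Duke Math. J. 169 (2020).

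\bibitem[HPR]{HPRref} X. He, G. Pappas, M. Rapoport, {\it Good and semi-stable reductions of Shimura varieties}, J. \'Ec. polytech. Math. 7 (2020).

\bibitem[KP]{KP} M. Kisin, G. Pappas, {\it Integral models of Shimura varieties with parahoric level structure}, Publ. Math. IH\'ES 128 (2018).

\bibitem[KR]{KR} R. Kottwitz, M. Rapoport, {\it Minuscule alcoves for $GL_n$ and $GSp_{2n}$}, Manuscripta Math. 102 (2000).

\bibitem[Le]{Le} B. Levin, {\it Local models for Weil-restricted groups}, Compositio Math. 152 (2016).

\bibitem[MP]{MP} K. Madapusi Pera, {\it Integral canonical models for Spin Shimura varieties}, Compositio Math. 152 (2016).

\bibitem[PR1]{PR1} G. Pappas, M. Rapoport, {\it Local models in the ramified case. I. The EL-case}, J. Algebraic Geom. 12 (2003).

\bibitem[PR2]{PR2} G. Pappas, M. Rapoport, {\it Local models in the ramified case. II. Splitting models}, Duke Math. J. 127 (2005).

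\bibitem[PR3]{PR3} G. Pappas, M. Rapoport, {\it Local models in the ramified case. III. Unitary groups}, J. Inst. Math. Jussieu 8 (2009); section numbers refer to arXiv:math/0702286.

\bibitem[PZ]{PZ} G. Pappas, X. Zhu, {\it Local models of Shimura varieties and a conjecture of Kottwitz}, Invent. Math. 194 (2013).

\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, {\it Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141 (1996).

\bibitem[Th]{Th} R. Thomason, {\it Une formule de Lefschetz en K-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. 68 (1992).

\bibitem[YZZ]{YZZ} J. Yang, I. Zachos, Z. Zhao, {\it Regular integral models of Shimura varieties and a conjecture of Pappas}, arXiv:2610.09475.

\bibitem[Yu]{Yu} C.-F. Yu, {\it Geometry of the Siegel modular threefold with paramodular level structure}, Proc. Amer. Math. Soc. 139 (2011).

\bibitem[Zh]{Zh} X. Zhu, {\it On the coherence conjecture of Pappas and Rapoport}, Ann. of Math. 180 (2014).

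\end{thebibliography}

\end{document}
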